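\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Limits to Bolgiano scaling in 3D Rayleigh-B\'enard convection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Kolmogorov-Bolgiano scenario for a convective cell bounds the width of its own Bolgiano range. The scenario is used only as a set of upper bounds on low-order moments, and no closure is made. The temperature equation then improves these bounds to Kolmogorov's bound on the third-order velocity structure function, on every horizontal plane and at every separation up to the cell height. A Bolgiano range can therefore widen with the Rayleigh number only on planes that carry a vanishing fraction of the energy dissipation. If the dissipation is of the same order at all heights, the width stays bounded everywhere, the local Bolgiano length is of the order of the distance from the wall, and $Nu$ is of order $(Ra\,Pr)^{1/3}$.
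\end{abstract}

\maketitle

\noindent Kolmogorov's dimensional theory is anchored to the equations of motion by an exact result, the four-fifths law \cite{frisch}. For turbulence driven by buoyancy, exact results have not so far selected even the dimensional exponents \cite{lohse}. The standard example is the three-dimensional (3D) Rayleigh-B\'enard cell, governed by the Boussinesq equations
\begin{align}
\partial_t\bm v+(\bm v\cdot\nabla)\bm v&=-\nabla p+\nu\nabla^2\bm v+bT\hat{\bm z},\qquad \nabla\cdot\bm v=0,\label{mom}\\
\partial_tT+(\bm v\cdot\nabla)T&=\chi\nabla^2T.\label{heat}
\end{align}
Here $\nu$ is the viscosity, $\chi$ the thermal diffusivity, and $b=\alpha g$ the product of the expansion coefficient and gravity. The cell is horizontally periodic. Its plates $z=0$ and $z=H$ are free-slip or no-slip, and are held at $T=\Delta/2$ and $T=-\Delta/2$. We write $w=v_z$, $Ra=b\Delta H^3/(\nu\chi)$ and $Pr=\nu/\chi$. We study the increments $\delta f(\bm r)=f(\bm x+\bm r)-f(\bm x)$ of velocity and temperature.

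In this work we ask whether the buoyancy-dominated regime of Bolgiano and Obukhov \cite{bolgiano}, carried over to convection in \cite{lvov}, can occupy a range of scales that grows with $Ra$.

There are reasons to expect so. The Bolgiano length built on volume averages is about $H\,Nu^{1/2}(Ra\,Pr)^{-1/4}$, with $Nu$ the Nusselt number, and it decreases with $Ra$. Benzi, Toschi and Tripiccione \cite{btt} introduced a height-dependent version $L_B(z)$, which is smallest near the plates. Calzavarini, Toschi and Tripiccione \cite{ctt} then found, at $Ra\simeq3.5\cdot10^7$, fitted exponents that pass from Bolgiano's values near the plates to Kolmogorov's at the center.

Later evidence has been less favourable. Scale-by-scale budgets show that anisotropy and inhomogeneity obscure any scaling at moderate $Ra$ \cite{rincon,kunnen}, and the local Bolgiano length does not follow the global one \cite{kacz}. Kumar, Chatterjee and Verma \cite{verma} argued against the Bolgiano regime from the behaviour of the energy flux, and found Kolmogorov spectra in simulations. Valori et al.\ \cite{valori} measured exponents close to $1/3$ for the velocity and $1/5$ for the temperature, and estimated $L_B\sim H$ at the center dimensionally. A related scaling argument confines Bolgiano scaling to a finite range around the Obukhov length \cite{olla}. All these results are numerical or phenomenological. To our knowledge, no $Ra$-independent bound on the Bolgiano range of a convective cell has been derived from the equations. We derive one here, valid all the way to the plates.

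We begin with the phenomenology and the precise form in which we use it. We then prove two exact relations and our two main results, and end with their scope.

\medskip

We consider statistically stationary flows. We denote by $\la\cdot\ra_z$ the average over the statistics and over $\bm x$ in the plane at height $z$, and put $\|f\|_{p,z}=\la|f|^p\ra_z^{1/p}$. As is customary, the fields are taken smooth enough for averages to commute with derivatives; no bound on derivatives enters our constants. By the maximum principle, $|T|\le\Delta/2$. The dissipation rates, assumed positive, and the local Bolgiano length are
\begin{equation}
\eps(z)=\nu\la|\nabla\bm v|^2\ra_z,\qquad N(z)=\chi\la|\nabla T|^2\ra_z,\qquad L_B(z)=\eps^{5/4}N^{-3/4}b^{-3/2}.
\end{equation}
The heat flux $Q=\la wT\ra_z-\chi\partial_z\la T\ra_z=Nu\,\chi\Delta/H$ does not depend on $z$. The energy balance of (\ref{mom}) gives the mean dissipation,
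\begin{equation}
\eps_m=\frac1H\int_0^H\eps\,dz=bQ\,(1-Nu^{-1}).
\end{equation}
We take $Nu\ge2$, so that $\eps_m\le bQ\le2\eps_m$, and $Ra\,Pr\ge256$.

The scenario of \cite{btt,ctt} has Kolmogorov scaling for $r<L_B(z)$ and Bolgiano scaling for $r>L_B(z)$. Both regimes are contained in $\delta v\sim V$ and $\delta T\sim\Theta$, where
\begin{align}
V(z,r)&=\max\{\eps^{1/3}r^{1/3},\ b^{2/5}N^{1/5}r^{3/5}\},\label{V}\\
\Theta(z,r)&=(Nr/V)^{1/2}=\min\{N^{1/2}\eps^{-1/6}r^{1/3},\ b^{-1/5}N^{2/5}r^{1/5}\}.\label{Th}
\end{align}
Let $d(z)=\min(z,H-z)$ be the distance from the nearest plate. The predictions at this outer scale are $u(z)=V(z,d)$ and $\theta(z)=\Theta(z,d)$. They satisfy
\begin{equation}
u\theta^2=Nd,\qquad u^2\ge b\theta d,\label{rel}
\end{equation}
where the second relation follows from $u^5\ge b^2Nd^3=b^2u\theta^2d^2$.

We use only the upper-bound half of the scenario. We say that a flow satisfies (H) with constant $A\ge1$ if, on every plane $0<z<H$ and for every vector $\bm r$ with $r\le d(z)/2$,
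\begin{align}
&\|\delta\bm v(\bm r)\|_{3,z}\le A\,V(z,r), &&\|w\|_{3,z}\le A\,u(z),\tag{H1}\\
&\|\delta T(\bm r)\|_{4,z}\le A\,\theta(z), &&\|T-\la T\ra_z\|_{4,z}\le A\,\theta(z)\quad\text{if } \tfrac H3\le z\le\tfrac{2H}3.\tag{H2}
\end{align}
The conditions on the right express the scenario at the outer scale. The component $w$ is the longitudinal velocity increment between a point and the nearest plate. The last condition says that temperature fluctuations in the core are at most of the order of the increments predicted at a scale of order $H$. The scenario is the claim that $A$ stays bounded as $Ra\to\infty$ at fixed $Pr$, and that matching lower bounds hold in the inertial range.

We write $X\lesssim Y$ for $X\le CA^nY$, with $C$ and $n$ absolute constants, and $X\asymp Y$ when also $Y\lesssim X$. In particular, the constants do not depend on $Ra$, $Pr$, $z$ or $r$. We state results for $z\le H/2$. The reflection $(z,w,T)\to(H-z,-w,-T)$ preserves the equations and (H), and gives the other half of the cell.

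The natural units are those of the free-convection similarity theory of Prandtl and Priestley \cite{priestley}:
\begin{equation}
u_*(z)=(bQz)^{1/3},\qquad\theta_*(z)=\frac{Q^{2/3}}{(bz)^{1/3}},\qquad N_*(z)=\frac{Q\theta_*(z)}{z},\qquad\eta=\Big(\frac{\chi^3}{bQ}\Big)^{1/4}.
\end{equation}
That theory is not assumed. We use only the identities
\begin{equation}
u_*\theta_*=Q,\qquad u_*^2=b\theta_*z,\qquad u_*=b^{2/5}N_*^{1/5}z^{3/5},\qquad\theta_*=b^{-1/5}N_*^{2/5}z^{1/5},\qquad\eta\,u_*(\eta)=\chi,\label{units}
\end{equation}
together with $\eta=H(Ra\,Pr\,Nu)^{-1/4}\le H/4$.

\medskip

We now give two exact relations, which do not use (H). The first says that thermal dissipation is distributed uniformly over the values of the temperature. It is a form of the well-known budget across isoscalar surfaces \cite{walin}.

\medskip
\noindent{\bf Lemma 1.} {\it For every continuous function $f$,}
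\begin{equation}
\chi\int_0^H\la f(T)|\nabla T|^2\ra_z\,dz=Q\int_{-\Delta/2}^{\Delta/2}f(s)\,ds.\label{iso}
\end{equation}
{\it In particular, $\int_0^HN\,dz=Q\Delta$.}

\medskip
\noindent{\it Proof.} For $\phi\in C^2$, multiply (\ref{heat}) by $\phi'(T)$ and average:
\begin{equation}
\frac{d}{dz}\Big[\la w\phi(T)\ra_z-\chi\partial_z\la\phi(T)\ra_z\Big]=-\chi\la\phi''(T)|\nabla T|^2\ra_z.\label{phi}
\end{equation}
The bracket equals $Q\phi'(\Delta/2)$ at $z=0$ and $Q\phi'(-\Delta/2)$ at $z=H$. Take $\phi''=f$ and integrate. $\square$

\medskip
The second relation is our main tool. Its proof treats small and large values of the field separately, as is done for elliptic and parabolic equations with measure data \cite{bg}.

\medskip
\noindent{\bf Lemma 2.} {\it Let $I=[z_1,z_2]$ and $J=[z_1-h,z_2+h]\subset[0,H]$, with $h>0$, and let $m$ be any constant. Put $W=\max_{z\in J}\|w\|_{3,z}$ and $S=\max_{z\in J}\|T-m\|_{4,z}$. Then}
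\begin{equation}
\int_IN\,dz\le4\,Q^{2/5}\,(W+4\chi/h)^{3/5}\,S^{8/5}.\label{key}
\end{equation}

\noindent{\it Proof.} Let $s=T-m$ and $c>0$. Let $f(s)$ equal $1$ for $|s|\le c$, vanish for $|s|\ge2c$, and be linear in between. By Lemma 1, the dissipation weighted with $f(s)$ is at most $3cQ$.

For the remainder, take $\phi''=1-f$ with $\phi(0)=\phi'(0)=0$. Then $\phi$ vanishes on $[-c,c]$ and $0\le\phi\le s^2/2$, so $\phi(s)\le\frac12c^{-2/3}|s|^{8/3}$. Let $\psi(z)\ge0$ be a $C^1$, piecewise quadratic cutoff, equal to $1$ on $I$ and to $0$ outside $J$, with $\int|\psi'|=2$ and $\int|\psi''|=8/h$. From (\ref{phi}),
\[
\chi\int\psi\,\la(1-f(s))|\nabla T|^2\ra_z\,dz=\int\big[\psi'\la w\phi(s)\ra_z+\chi\psi''\la\phi(s)\ra_z\big]dz .
\]
On $J$, H\"older's inequality gives $\la|w||s|^{8/3}\ra_z\le WS^{8/3}$ and $\la|s|^{8/3}\ra_z\le S^{8/3}$. With $U=W+4\chi/h$, the two parts add up to
\[
\int_IN\,dz\le3cQ+c^{-2/3}US^{8/3}.
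\]
Choose $c^{5/3}=US^{8/3}/Q$. $\square$

\medskip
The right-hand side of (\ref{key}) is the usual cascade estimate $US^2$ multiplied by $4(Q/US)^{2/5}$. A thermal cascade running at its dimensional rate therefore requires $US$ to be at most of order $Q$. A wide Bolgiano range requires the opposite, $b\,\delta v\,\delta T\gg\eps\sim bQ$. This conflict underlies what follows. The difficulty is that $S$ is a one-point quantity, which near a plate might be much larger than the local increments. We overcome it by estimating all heights together.

\medskip

We come to our first result. Fix $m=\la T\ra_{H/2}$ and put $\sigma(z)=\|T-m\|_{4,z}$. For $0<z\le H/2$, let $\bar N(z)$ and $\bar\eps(z)$ be the averages of $N$ and $\eps$ over the layer $I_z=[z,9z/8]$, and define
\begin{equation}
e(z)=1+\frac{\bar\eps(z)}{bQ},\qquad\eps^+(z)=\max\Big\{bQ,\ \max_{z\le y\le9H/16}\eps(y)\Big\}.
\end{equation}
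Thus $\eps^+(z)$ involves the mean dissipation and the dissipation between the plane $z$ and the core. A viscous layer lying below that plane does not enter the inner maximum. Note that $bQe\le2\eps^+$ and that $\eps^+$ is nonincreasing. Exchanging the order of integration gives $\int_0^{H/2}\bar\eps\,dz\le8\ln(9/8)H\eps_m$, and hence
\begin{equation}
\int_0^{H/2}bQ\,e(z)\,dz\le2H\eps_m.\label{eint}
\end{equation}

\noindent{\bf Theorem 1.} {\it Assume (H). Then $Nu\gtrsim(Ra\,Pr)^{1/3}$, and for every $0<z\le H/2$,}
\begin{equation}
\sigma(z)\lesssim\theta_*(z),\qquad\|w\|_{3,z}\lesssim e(z)^{1/3}u_*(z),\qquad\bar N(z)\lesssim e(z)^{1/5}N_*(z).\label{prof}
\end{equation}
{\it For every horizontal $\bm r$, of any length, the buoyancy term obeys}
\begin{equation}
b\la|\delta w\,\delta T|\ra_z\lesssim bQ\,e(z)^{1/3}.\label{buoy}
\end{equation}
{\it For every horizontal $\bm r$ with $r\le H$,}
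\begin{equation}
\la|\delta\bm v|^3\ra_z\lesssim\eps^+(z)\,r,\qquad\frac1H\int_0^H\la|\delta\bm v|^3\ra_z\,dz\lesssim\eps_m\,r.\label{k41}
\end{equation}

\noindent{\it Proof.} {\it Step 1: one layer.} Let $0<z\le H/2$ and $J_z=[7z/8,5z/4]$. The function $N/\bar N(z)+\eps/\bar\eps(z)$ has mean $2$ on $I_z$. So there is a plane $y_z\in I_z$ with
\[
N(y_z)\le2\bar N(z),\qquad\eps(y_z)\le2\bar\eps(z).
\]
It satisfies $7z/8\le d(y_z)\le9z/8$. Every $y\in J_z$ lies within $z/4<d(y_z)/2$ of $y_z$. Applying (H) on the plane $y_z$ with vertical $\bm r$, we get
\begin{equation}
\|w\|_{3,y}\le2A\,u(y_z),\qquad|\sigma(y)-\sigma(y_z)|\le A\,\theta(y_z)\qquad(y\in J_z).\label{osc}
\end{equation}
Introduce the dimensionless quantities
\[
\tilde u=\frac{u(y_z)}{u_*(z)},\qquad\tilde\theta=\frac{\theta(y_z)}{\theta_*(z)},\qquad\tilde N=\frac{\bar N(z)}{N_*(z)},\qquad\tilde S=\frac{\max_{J_z}\sigma}{\theta_*(z)} .
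\]
From (\ref{V}), (\ref{rel}) and (\ref{units}),
\begin{equation}
\tilde u\,\tilde\theta^2\le\tfrac94\tilde N,\qquad\tilde u^2\ge\tfrac78\tilde\theta,\qquad\tilde u\lesssim e^{1/3}+\tilde N^{1/5}.\label{alg}
\end{equation}

Suppose now that $z\ge\eta$, so that $\chi/z\le u_*(z)$. Apply Lemma 2 with $I=I_z$ and $h=z/8$, bound $W$ by (\ref{osc}), and divide by $zN_*=Q^{2/5}u_*^{3/5}\theta_*^{8/5}$. The result is
\begin{equation}
\tilde N\lesssim(1+\tilde u)^{3/5}\tilde S^{8/5}.\label{layer}
\end{equation}
If $\tilde\theta\ge8/7$, then $\tilde u\ge1$, and (\ref{alg}) and (\ref{layer}) give
$\tilde\theta^{11/5}\lesssim\tilde u^{2/5}\tilde\theta^2\lesssim\tilde S^{8/5}$. Whatever the value of $\tilde\theta$, we therefore have
\begin{equation}
\tilde\theta\lesssim1+\tilde S^{8/11}\qquad(\eta\le z\le H/2).\label{sub}
\end{equation}
The exponent $8/11$ is less than one, and this allows the estimates to close.

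{\it Step 2: all layers above $\eta$.} Let $X$ be the supremum of $\sigma(y)/\theta_*(d(y))$ over all planes with $d(y)\ge7\eta/8$. It is finite because $\sigma\le\Delta$. For $\eta\le z\le H/2$, every $y\in J_z$ has $d(y)\ge7\eta/8$ and $3z/4\le d(y)\le5z/4$. Hence $\tilde S\lesssim X$, and (\ref{sub}) gives
\begin{equation}
\theta(y_z)\lesssim(1+X^{8/11})\,\theta_*(z).\label{thX}
\end{equation}
At the center, write $y=y_{H/2}$, which lies in the core. By (H2),
\[
\sigma(H/2)\le A\theta(y)+\|T-\la T\ra_y\|_{4,y}+|\la T\ra_y-m|\le3A\,\theta(y).
\]
Join $z$ to the center by the finite sequence $z_0=z$, $z_{k+1}=\min(5z_k/4,H/2)$, stopped on reaching $H/2$. Both $z_k$ and $z_{k+1}$ lie in $J_{z_k}$. By (\ref{osc}) and (\ref{thX}),
\[
\max_{J_z}\sigma\lesssim\sum_k\theta(y_{z_k})\lesssim(1+X^{8/11})\sum_k\theta_*(z_k)\lesssim(1+X^{8/11})\,\theta_*(z),
\]
since $\theta_*\propto z^{-1/3}$ makes the sum geometric. The layers $J_z$ with $\eta\le z\le H/2$ and their mirror images cover all the planes in the definition of $X$. Thus $X\lesssim1+X^{8/11}$, and so $X\lesssim1$.

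Now (\ref{layer}) and the last inequality of (\ref{alg}) give $\tilde N\lesssim e^{1/5}+\tilde N^{3/25}$. We conclude that, for $\eta\le z\le H/2$,
\begin{equation}
\sigma(z)\lesssim\theta_*(z),\qquad\tilde N\lesssim e^{1/5},\qquad\tilde u\lesssim e^{1/3}.\label{done}
\end{equation}

{\it Step 3: the sublayer.} Integrate $\partial_zT$ from the lower plate to the height $\eta$. The Cauchy-Schwarz inequality, Lemma 1 and $\theta_*(\eta)=Q\eta/\chi$ give
\[
\|T-\Delta/2\|_{2,\eta}^2\le\frac\eta\chi\int_0^\eta N\,dz\le\theta_*(\eta)\,\Delta .
\]
Hence $\Delta/2-m\le(\theta_*(\eta)\Delta)^{1/2}+\sigma(\eta)$. Adding the mirror inequality for $\Delta/2+m$ and using (\ref{done}), we find $\Delta\lesssim(\theta_*(\eta)\Delta)^{1/2}+\theta_*(\eta)$. Therefore
\begin{equation}
\Delta\lesssim\theta_*(\eta)=\Delta\,Nu^{3/4}(Ra\,Pr)^{-1/4},\label{Delta}
\end{equation}
which is the bound on $Nu$.

For $z<\eta$ it follows that $\sigma(z)\le\Delta\lesssim\theta_*(z)$ and $\bar N(z)\le8Q\Delta/z\lesssim N_*(z)$. With (\ref{alg}), this extends (\ref{done}) to all $0<z\le H/2$. Then (\ref{osc}) gives (\ref{prof}). For horizontal $\bm r$ we have $\la|\delta w\,\delta T|\ra_z\le4\|w\|_{3,z}\,\sigma(z)$, which gives (\ref{buoy}).

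{\it Step 4: separations $r\le z/8$.} Let $\eps_r(z)$ be the average of $\eps$ over $[z,z+r]\subset I_z$. The average of $N$ over this interval is at most $z\bar N(z)/(8r)$. Choose $y$ in the interval at which $\eps$ and $N$ are at most twice their averages.

If $\bm x$ is at height $z$, both $\bm x$ and $\bm x+\bm r$ lie within $\sqrt2\,r\le d(y)/2$ of the point $\bm x+(y-z)\hat{\bm z}$. By (H1) on the plane $y$,
\[
\|\delta\bm v\|_{3,z}\le2A\,V(y,\sqrt2\,r)\lesssim(\eps_rr)^{1/3}+u_*(z)\,\tilde N^{1/5}(r/z)^{2/5}.
\]
Since $(r/z)^{2/5}\le(r/z)^{1/3}$ and $\tilde N^{1/5}\lesssim e^{1/3}$, this gives
\begin{equation}
\la|\delta\bm v|^3\ra_z\lesssim[\eps_r(z)+bQ\,e(z)]\,r.\label{small}
\end{equation}
The right-hand side is $\lesssim\eps^+(z)r$.

{\it Step 5: separations $z/8<r\le H$.} Put $Z=\min(8r,H/2)\ge z$. Go from $\bm x$ to $\bm x+\bm r$ by rising to the height $Z$, moving horizontally, and descending. Cut the vertical parts at the heights $z_0=z$, $z_{k+1}=\min(5z_k/4,Z)$, stopped on reaching $Z$. Cut the horizontal part into 16 equal pieces, each of length at most $Z/8$.

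Both ends of a vertical piece $[z_k,z_{k+1}]$ lie within $d(y_{z_k})/2$ of one point of the plane $y_{z_k}$. The same holds for a horizontal piece and the plane $y_Z$. By (H1) and (\ref{done}),
\begin{equation}
\|\delta\bm v\|_{3,z}\lesssim\sum_ku(y_{z_k})\lesssim\sum_k\big[bQ\,e(z_k)\,z_k\big]^{1/3}.\label{large}
\end{equation}
As $bQ\,e(z_k)\le2\eps^+(z)$, the sum is $\lesssim(\eps^+(z)Z)^{1/3}\lesssim(\eps^+(z)r)^{1/3}$. This completes the first bound in (\ref{k41}).

For the volume average, fix $\bm r$. The heights $Z<z\le H/2$ contribute $\lesssim H\eps_mr$ to the integral, by (\ref{small}), (\ref{eint}) and $\int\eps_r\,dz\le H\eps_m$. For $z<Z$ we use (\ref{large}). There $bQ\,e(z_k)z_k\le bQH+8H\eps_m\lesssim H\eps_m$, and the number of terms is $\lesssim1+\ln(Z/z)$. These heights contribute at most a constant times
\[
H\eps_m\int_0^Z[1+\ln(Z/z)]^3dz=16H\eps_mZ\lesssim H\eps_mr.
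\]
The upper half of the cell is treated in the same way. $\square$

\medskip
We can now test the other half of the scenario. In a Bolgiano range, both $b\la|\delta w\,\delta T|\ra_z$ and $\la|\delta\bm v|^3\ra_z/r$ should be of order
\begin{equation}
P(z,r)=b^{6/5}N^{3/5}r^{4/5}=\eps(z)\,\big[r/L_B(z)\big]^{4/5}.
\end{equation}

\noindent{\bf Corollary.} {\it Assume (H) and let $a>0$. Suppose that on the plane $z$, for a single horizontal separation of length $R$, either}
\[
\text{(i)}\quad b\la|\delta w\,\delta T|\ra_z\ge aP(z,R),\qquad\text{\it or}\qquad\text{(ii)}\quad R\le H\ \text{\it and}\ \la|\delta\bm v|^3\ra_z\ge aR\,P(z,R).
\]
{\it Then}
\begin{equation}
\frac{R}{L_B(z)}\lesssim\left[\frac{\eps^+(z)}{a\,\eps(z)}\right]^{5/4}.\label{width}
\end{equation}
{\it Moreover, let $E$ be the set of heights at which (i) holds for some $R\ge\Lambda L_B(z)$. Whatever the profile $\eps(z)$,}
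\begin{equation}
\int_E\eps\,dz\lesssim a^{-1}\Lambda^{-4/5}\int_0^H\eps\,dz.\label{frac}
\end{equation}
{\it The same is true with (ii) in place of (i), if the separation is common to all the planes.}

\medskip
\noindent{\it Proof.} By (\ref{buoy}) or (\ref{k41}), $aP(z,R)\lesssim\eps^+(z)$, which is (\ref{width}). On $E$, (\ref{buoy}) gives $a\Lambda^{4/5}\eps(z)\lesssim bQ\,e(z)$. Integrate this over each half of the cell using (\ref{eint}). For (ii), integrate directly and use the second bound in (\ref{k41}). $\square$

\medskip
Signed and longitudinal structure functions are bounded by the absolute ones, so the Corollary covers them too. The Rayleigh number does not appear in (\ref{width}). The width is bounded on every plane where the dissipation is at least a fixed fraction of its mean and of its values further inside. Near no-slip plates, where $\eps$ is observed to peak \cite{kerr}, this condition is met. A small value of $L_B(z)/H$ there does not open a scaling range.

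\medskip

Our second result shows that, when dissipation does not concentrate at any height, the bounds on $N$ and $Nu$ are attained. It also identifies what replaces the Bolgiano regime at large separations. Fix a smooth, even, nonnegative kernel $G$ of unit mass, supported in the horizontal unit disc. With $G_R(\bm r)=R^{-2}G(\bm r/R)$, put
\[
B(z,R)=\int G_R(\bm r)\,\la\delta w(\bm r)\,\delta T(\bm r)\ra_z\,d^2r .
\]

\noindent{\bf Theorem 2.} {\it Assume (H), that $\eps(z)\le\kappa bQ$ for all $z$, and that the horizontal periods are at most $\Gamma H$. Let the constants now depend also on $\kappa$, $\Gamma$ and $G$. Then, for every $0<z\le H/2$,}
\begin{align}
|B(z,R)|&\lesssim Q\,(R/z)^{1/3} &&(R\le z),\label{B1}\\
|B(z,R)-2\la wT\ra_z|&\lesssim Q\,(z/R)^{2/3} &&(z\le R\le H),\label{B2}
\end{align}
{\it and}
\begin{equation}
N(z)\gtrsim N_*(z+\eta),\qquad Nu\asymp(Ra\,Pr)^{1/3},\qquad\eta\asymp H/Nu.\label{two}
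\end{equation}
{\it If also $\eps(z)\ge bQ/\kappa$ for all $z$, then}
\begin{equation}
L_B(z)\asymp z+H/Nu\label{LB}
\end{equation}
{\it in the following sense. The upper bound holds on every plane. The lower bound holds on at least half of the heights in each layer $I_z$ with $z\ge\eta$, and on at least half of $(0,\eta)$.}

\medskip
\noindent{\it Proof.} Here $e\lesssim1$ and $\eps^+\lesssim bQ$. By Theorem 1,
\[
|B|\le2\sigma(z)\sup_{r\le R}\|\delta w\|_{3,z}\lesssim\theta_*(z)(bQR)^{1/3},
\]
which is (\ref{B1}).

Let $w_R=G_R*w$ be the horizontal convolution, and let $\bm v_h$ be the horizontal velocity. Incompressibility, $w=0$ at the plate and $\int\nabla G_R=0$ give
\[
w_R(\cdot,z)=-\int_0^zdy\int\nabla G_R(\bm r)\cdot\delta\bm v_h(-\bm r)\big|_y\,d^2r .
\]
By (\ref{k41}), $\|w_R\|_{3,z}\lesssim(z/R)(bQR)^{1/3}=u_*(z)(z/R)^{2/3}$. Since $G$ is even and $w$ has zero mean on each plane at each instant,
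\[
B=2\la wT\ra_z-2\la w_R\,(T-m)\ra_z .
\]
Together with $\sigma\lesssim\theta_*$, this proves (\ref{B2}).

To bound $N(z)$ from below we distinguish two cases. If $\la wT\ra_z<Q/2$, conduction carries at least half of the flux. Then
\[
N(z)\ge\chi(\partial_z\la T\ra_z)^2\ge Q^2/(4\chi)=N_*(\eta)/4.
\]
If $\la wT\ra_z\ge Q/2$, we claim that $\la\delta w\,\delta T\ra_z\ge Q/2$ for some horizontal $\bm r$ with $r\lesssim z$. By (\ref{B2}), there is a constant $K\ge1$ such that $B(z,Kz)\ge Q/2$ whenever $Kz\le H$. If instead $Kz>H$, average $\la\delta w\,\delta T\ra_z$ over all shifts in the periodic cell. The average is $2\la wT\ra_z\ge Q$, and the shifts can be taken with $r\le\Gamma H<\Gamma Kz$. This proves the claim.

Cut this $\bm r$ into a bounded number of steps of length at most $z/2$. By (H2), $\|\delta T\|_{4,z}\lesssim\theta(z)$, and by (\ref{prof}), $\|\delta w\|_{3,z}\lesssim u_*(z)$. Hence $\theta(z)\gtrsim Q/u_*=\theta_*(z)$. Since $\theta\le b^{-1/5}N^{2/5}z^{1/5}$, (\ref{units}) gives $N(z)\gtrsim N_*(z)$. As $N_*$ is decreasing, $N(z)\gtrsim N_*(z+\eta)$ in both cases.

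Integrating this over $(0,\eta)$ and using Lemma 1 gives $Q\Delta\gtrsim Q\theta_*(\eta)$. This is the reverse of (\ref{Delta}), so $Nu\asymp(Ra\,Pr)^{1/3}$ and $\eta=H(Ra\,Pr\,Nu)^{-1/4}\asymp H/Nu$.

Finally, for any length $\ell$,
\[
L_B=\ell\,(\eps/bQ)^{5/4}\,[N_*(\ell)/N]^{3/4}.
\]
The choice $\ell=z+\eta$ gives the upper bound in (\ref{LB}). The average of $N$ is $\lesssim N_*(z)$ on $I_z$, by (\ref{prof}). On $(0,\eta)$ it is at most $Q\Delta/\eta\lesssim N_*(\eta)$. A positive function is at most twice its average on at least half of an interval, and this gives the lower bound. $\square$

\medskip
Theorem 2 offers a different reading of the two tests in \cite{ctt}. The first test found $L_B(z)$ proportional to the scale at which the buoyancy term balances the dissipation. Where convection carries the flux, (\ref{B1}) and (\ref{B2}) show that $bB$ becomes of order $bQ$ at $R\asymp z$, and (\ref{LB}) places $L_B$ at the same scale. Comparable values of the two lengths thus need no Bolgiano range. Beyond that scale the buoyancy term levels off at $2b\la wT\ra_z$, instead of growing as $R^{4/5}$.

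The second test fitted exponents over separations spanning a factor of about two. Our constants are not optimized, and we do not contradict a fit over such an interval. The Corollary says that the interval cannot be extended indefinitely by raising $Ra$, unless $\eps(z)/\eps^+(z)\to0$.

At the wall, (\ref{LB}) recovers the prediction of \cite{btt} that $L_B$ is of the order of the thermal boundary layer thickness. The accompanying heat transport law, however, is the $1/3$ law of Malkus and Priestley \cite{malkus,priestley}. By Theorem 1, the $2/7$ law proposed in \cite{btt} cannot hold asymptotically with bounded $A$.

\medskip

A natural question is whether intermittency affects these conclusions. Condition (H2) involves only the outer amplitude $\theta$, so it allows any inertial-range exponent for the temperature. In Theorem 1, the $r$ dependence in (H1) was used only in Step 4. Hence (\ref{prof}), (\ref{buoy}), the lower bound on $Nu$ and case (i) of the Corollary remain true with $V(z,r)$ replaced by $u(z)$ in (H1). They hold whatever the anomalous exponents. In particular, we do not exclude a temperature exponent near $1/5$ together with a Kolmogorov velocity, as reported in \cite{valori}.

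Two limitations should be stated. First, we have not derived (H) from (\ref{mom}) and (\ref{heat}). For the Corollary it is part of the scenario being tested, but the laws for $Nu$ and $L_B$ are conditional on it. A flow could have a wide Bolgiano subrange and violate (H) at larger scales. Since our constants are polynomial in $A$, at fixed $a$ and $\eps^+/\eps$ the violation would have to grow as a power of the width.

Second, the factor $\eps^+/\eps$ in (\ref{width}) leaves room for a Bolgiano range where energy is injected but hardly dissipated. Our proofs apply equally in two dimensions. There an inverse cascade can create this situation, and Bolgiano scaling is indeed observed \cite{twod}. In 3D, by contrast, the dissipation measured at the center of the cell balances the local buoyant input \cite{ni}.

To summarize, the upper bounds of the Kolmogorov-Bolgiano scenario imply Kolmogorov's bound (\ref{k41}) on the velocity throughout the cell. Within the scenario, planes with a Bolgiano range of width $\Lambda$ carry at most a fraction of order $\Lambda^{-4/5}$ of the energy dissipation, at every Rayleigh number. In a cell that dissipates comparably at all heights, the Bolgiano length is of the order of the local outer scale, and the Bolgiano regime is at most a crossover of bounded width.

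\end{document}
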